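\documentclass[11pt,oneside]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=\roman*.,ref=\roman*}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Haus}{\mathsf{KHaus}}
\newcommand{\FSet}{\mathsf{FSet}}
\newcommand{\AR}{\mathsf{AR}}
\newcommand{\fd}{\mathsf{fd}}
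\newcommand{\vb}[1]{\mathbf{#1}}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\rel}{Rel}

\title{Local Witnesses, Global Behaviour:\\
a short proof of the compactness theorem for monotone nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system that runs forever can be specified by what it may do in each finite window. Comfort and de Felice organise such specifications into a category of \emph{behaviours}. Their compactness theorem says that, for closed relations between compact Hausdorff spaces, passing from a behaviour to its infinite trajectories is a functor preserving order, monoidal structure and discarding. We give a short proof of this theorem in its full generality. One limit operation, fixed in advance, turns any family of finite trajectories, compatible or not, into an infinite trajectory, and it respects all constraints at once. Applied to arbitrary local witnesses for a composite, it gives a formula for the global witness. The same operation yields uniqueness of the extension and faithfulness on finite sets. Replacing it by a linear functional extends the theorem for affine relations from finite fields to all fields.
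\end{abstract}

\section{Introduction}

When two machines are wired in series, the signal passing between them is hidden. In Willems' approach to systems theory \cite{Willems}, the composite admits an input \(x\) and an output \(z\) when some hidden signal \(y\) is consistent with both machines for all time. An observer confined to finite windows can establish only that each window \(j\) has a finite signal \(b_j\) explaining what happened there. The explanations for different windows may disagree, which leads to the question:
\[
\textit{When can all the finite explanations be replaced by a single infinite one?}
\]
Some hypothesis is needed. If signals take values in \(\N\) and the window \([0,n]\) demands \(y(0)\geq n\), then every window can be satisfied, but no signal satisfies them all.

\paragraph{What does the compactness theorem say?}
Comfort and de Felice \cite{CdF} describe a process by a \emph{monotone net}, which assigns a constraint to each finite context, with larger contexts refining smaller ones. Nets compose context by context, and up to observational equivalence they form a category of behaviours. Suppose that the constraints are closed relations between compact Hausdorff spaces. The compactness theorem \cite[Thm.~5.5]{CdF} then states that the infinite trajectories obeying a net depend functorially on its behaviour. Preservation of composition is a positive answer to the question above. This is the theorem that we reprove (Theorem~\ref{thm:compactness}).

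\paragraph{Where does the infinite witness come from?}
Choose the witnesses \(b_j\) arbitrarily and put
\[
y(i)\coloneqq \lim_{j} b_j(i),
\]
taking the limit along a fixed ultrafilter which concentrates on large contexts. A constraint from one context is obeyed by the witnesses in all larger contexts. Being closed, it is also obeyed by \(y\).

\paragraph{Properties of the proof.}
The original proof, which is the only earlier one known to us, establishes seven claims. For the last and longest, it forms the set of all witnesses in each context and shows that these sets are nonempty, closed and compatible with restriction. It then pulls them back to cylinders in the infinite product, carries the three properties over to the cylinders, and derives the finite intersection property. Our proof differs as follows.
\begin{enumerate}
\item \emph{One formula for the witness.} (Lemma~\ref{lem:gluing}) The limit above replaces that whole argument. There are no sets of witnesses or cylinders to analyse. We never have to pad a finite trajectory to an infinite one, so empty spaces need no separate attention.
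\item \emph{One check for the structural morphisms.} (Theorem~\ref{thm:compactness}) Identities, symmetries and discards are graphs of coordinatewise maps, and are treated together.
\item \emph{Uniqueness and faithfulness from the same lemma.} (Proposition~\ref{prop:unique} and Corollary~\ref{cor:faithful}) Neither requires a normal form for nets.
\item \emph{Independence of the kind of limit.} (Theorem~\ref{thm:linear}) Only two formal properties of limits are used. A linear functional also has them, so the affine case \cite[Prop.~6.3]{CdF}, stated there for finite fields, holds over every field.
\end{enumerate}
No result of \cite{CdF} is assumed. Even the existence of the category of behaviours is proved here (Proposition~\ref{prop:obs}).

\paragraph{Related work.}
The definitions, the statement of the theorem and the formula for the functor are due to Comfort and de Felice, and our checks of the order and the monoidal product are essentially theirs. Arguments by finite intersections are standard for closed relations; see Akin and Auslander \cite[Prop.~1.2]{AA}.

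The device that we use instead is also classical. An ultrafilter on finite subsets drives the ultraproduct proof of first-order compactness by Frayne, Morel and Scott \cite{FMS}. Closest to Lemma~\ref{lem:gluing} is Mariano's theorem that profinite structures are retracts of ultraproducts of finite ones \cite[Thm.~18]{Mariano}: our gluing map is his retraction, with compact Hausdorff spaces in place of finite sets. Laradji \cite{Laradji} studies inverse limits of algebras as retracts of products. Our contribution is the observation that such a retraction reduces the functoriality of behaviours to a few lines.

The functional of Section~\ref{sec:linear} is an algebraic version of a Banach limit. The parallel between compact spaces and linearly compact vector spaces goes back to Lefschetz \cite{Lefschetz}, and Leinster \cite{Leinster} develops the matching parallel between ultrafilters and double duals. Fong, Rapisarda and Soboci\'nski \cite{FRS} give a different compositional treatment of infinite trajectories for linear time-invariant systems.

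\tableofcontents

\section{Observational semantics}\label{sec:obs}

This section recalls from \cite{CdF} the notions needed to state the theorem. Throughout, \(\I\) is a set of indices and \(\JJ\) is a set of finite subsets of \(\I\), called \textbf{contexts}. The letter \(i\) denotes an index and \(j,k,l\) denote contexts. We work in ZFC.

\subsection{Discard bicategories}

\begin{definition}
A \textbf{discard bicategory} is a symmetric monoidal category with a preorder \(\subseteq\) on each hom-set, for which \(\circ\) and \(\otimes\) are monotone, together with \textbf{discards} \(\top_X\colon X\to I\) satisfying
\[
\top_{X\otimes Y}=\top_X\otimes\top_Y,\qquad \top_I=1_I,\qquad \top_Y\circ f\subseteq\top_X\quad\text{for all } f\colon X\to Y.
\]
When the preorders are partial orders, a \textbf{poset-enriched discard functor} is a strong symmetric monoidal functor which is monotone and preserves discards.
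\end{definition}

\begin{example}[Closed relations]\label{ex:closed}
The objects of \(\rel(\Haus)\) are compact Hausdorff spaces, and its morphisms \(X\to Y\) are the closed subsets of \(X\times Y\), ordered by inclusion. They compose as relations. A composite is closed because it is a projection of a compact subset of \(X\times Y\times Z\). The monoidal product is the Cartesian product, and \(\top_X\) is the graph of the map to the point. Finite discrete spaces span the full subcategory \(\rel(\FSet)\).
\end{example}

\subsection{The bicategory of behaviours}

For a family \(\vb X=(X_i)_{i\in\I}\) of objects of a discard bicategory \(\CC\), write \(X^j\coloneqq\bigotimes_{i\in j}X_i\). We suppress the symmetries which reorder factors. For \(j\subseteq k\), let \(p\colon X^k\to X^j\) discard the factors outside \(j\). Given \(u\colon X^k\to Y^k\) and \(v\colon X^j\to Y^j\), say that \(u\) \textbf{refines} \(v\), written \(u\lhd v\), when \(p\circ u\subseteq v\circ p\).

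\begin{definition}
Suppose that \(\JJ\) is \textbf{upward-directed}: any two contexts lie in a third. A \textbf{monotone net} \(\vb f\colon\vb X\to\vb Y\) is a family of morphisms \(f_j\colon X^j\to Y^j\) with \(f_k\lhd f_j\) whenever \(j\subseteq k\). The \textbf{approximation} relation \(\vb f\subseteq\vb g\) holds when for each \(j\) there is some \(k\supseteq j\) with \(f_k\lhd g_j\). A \textbf{behaviour} is a class of monotone nets under mutual approximation.
\end{definition}

\begin{proposition}[{\cite[Thm.~4.9]{CdF}}]\label{prop:obs}
With all operations defined contextwise, and ordered by approximation, behaviours form a poset-enriched discard bicategory \(\Obs_{\I,\JJ}(\CC)\).
\end{proposition}

The verification is formal and is given in Appendix~\ref{app:obs}.

\section{Compactness theorem}\label{sec:compactness}

We now construct the gluing operation and derive the theorem from it. Assume from here on that \(\JJ\) is \textbf{cofinal}: every finite subset of \(\I\) lies in a context. In particular, \(\JJ\) is upward-directed.

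For a family \(\vb X\) of compact Hausdorff spaces, the space of \textbf{trajectories} \(X^\I\coloneqq\prod_{i\in\I}X_i\) is compact Hausdorff by Tychonoff's theorem. Write \(x|_j\) for the restriction of a tuple to \(j\), and put \(R|_j\coloneqq\{(x|_j,y|_j)\mid x\mathrel{R}y\}\) for a relation \(R\). In \(\rel(\Haus)\), refinement \(S_k\lhd T_j\) means exactly that \(S_k|_j\subseteq T_j\).

\begin{definition}
The \textbf{limit} of a monotone net \(\vb S\colon\vb X\to\vb Y\) in \(\rel(\Haus)\) is the relation
\begin{equation}\label{eq:lim}
\Lim\vb S\coloneqq\bigl\{(x,y)\in X^\I\times Y^\I \bigm| x|_j\mathrel{S_j}y|_j\ \text{ for all } j\bigr\}.
\end{equation}
It is closed, being an intersection of preimages of closed sets.
\end{definition}

\subsection{Gluing local families}

A \textbf{tail} is the set of contexts containing a given finite subset of \(\I\). Tails are nonempty and closed under finite intersections, so we may fix an ultrafilter \(\UU\) on \(\JJ\) containing them all. Recall the following facts about ultrafilters \cite[Ch.~I, \S\S6--9]{Bourbaki}. Points \(c_k\) of a compact Hausdorff space, defined for \(k\) in a tail, have a unique limit \(\lim_k c_k\) along \(\UU\), which is unchanged by shrinking the tail. Moreover:
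\begin{enumerate}[label=(\alph*)]
\item limits in a finite product are computed coordinatewise;
\item a closed set containing \(c_k\) for all \(k\) in a tail contains \(\lim_k c_k\).
\end{enumerate}

\begin{definition}
A \textbf{local family} \(a\) in \(\vb X\) is a choice of a point \(a_j\in X^j\) for every context \(j\), subject to no compatibility condition. Its \textbf{gluing} is the trajectory \(\overline a\in X^\I\) given by \(\overline a(i)\coloneqq\lim_k a_k(i)\), where \(k\) ranges over the tail of contexts containing \(i\).
\end{definition}

\begin{lemma}[Gluing]\label{lem:gluing}
The local family \((x|_j)_j\) of a trajectory \(x\) glues to \(x\). If \(\vb S\) is a monotone net and \(a,b\) are local families with \(a_j\mathrel{S_j}b_j\) for all \(j\), then \(\overline a\mathrel{(\Lim\vb S)}\overline b\).
\end{lemma}
\begin{proof}
The first claim holds because a constant family converges to its value. For the second, fix \(j\). By (a),
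\begin{equation}\label{eq:restrict}
(\overline a|_j,\overline b|_j)=\lim_{k\supseteq j}\,(a_k|_j,b_k|_j).
\end{equation}
Each term on the right lies in \(S_k|_j\subseteq S_j\), so the limit lies in \(S_j\) by (b).
\end{proof}

\subsection{Functoriality}

\begin{theorem}[Compactness]\label{thm:compactness}
For every set \(\I\) and every cofinal set of contexts \(\JJ\), the assignments \(\vb X\mapsto X^\I\) and \([\vb S]\mapsto\Lim\vb S\) define a poset-enriched discard functor
\[
\Lim\colon\Obs_{\I,\JJ}(\rel(\Haus))\to\rel(\Haus).
\]
\end{theorem}
\begin{proof}
We check the order, composition, and the remaining structure in turn.

\medskip\noindent\textbf{i. Order.}
Let \(\vb S\subseteq\vb T\). For each \(j\) there is some \(k\supseteq j\) with \((\Lim\vb S)|_j\subseteq S_k|_j\subseteq T_j\). Hence \(\Lim\vb S\subseteq\Lim\vb T\). In particular, \(\Lim\) is well-defined on behaviours.

\medskip\noindent\textbf{ii. Composition.}
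A pair \((x,z)\) lies in \(\Lim(\vb T\circ\vb S)\) exactly when there is a local family \(b\) with
\[
x|_j\mathrel{S_j}b_j\mathrel{T_j}z|_j\qquad\text{for all } j.
\]
Given such a family, Lemma~\ref{lem:gluing} yields \(x\mathrel{(\Lim\vb S)}\overline b\mathrel{(\Lim\vb T)}z\). Conversely, if \(x\mathrel{(\Lim\vb S)}y\mathrel{(\Lim\vb T)}z\), then \(b_j\coloneqq y|_j\) is such a family.

\medskip\noindent\textbf{iii. Structure.}
Identify \((X\times X')^\I\) with \(X^\I\times X'^{\,\I}\), and a product of points with a point. These homeomorphisms only regroup coordinates, so they satisfy the coherence axioms. Then \(\Lim(\vb S\otimes\vb S')=\Lim\vb S\otimes\Lim\vb S'\), since both sides impose \(S_j\) and \(S'_j\) for all \(j\). Finally, an identity, associator, unitor, symmetry or discard is the net of graphs of \(\prod_{i\in j}h_i\), where \(h_i\) is the map of the same kind at index \(i\). Every index lies in a context, so the limit of this net is the graph of \(\prod_{i\in\I}h_i\). This is the morphism of the same kind in \(\rel(\Haus)\).
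\end{proof}

\begin{remark}
The ultrafilter does not enter the definition \eqref{eq:lim} of the functor, and its existence is already implicit in the theorem. Let \(\Gamma\) be a finitely satisfiable set of propositional formulas in the variables \(\I\). Let \(\vb S\) be the net out of the monoidal unit for which \(S_j\subseteq\{0,1\}^j\) consists of the valuations satisfying the formulas of \(\Gamma\) with variables in \(j\). Every \(S_j\) is nonempty, so \(\top\circ\Lim\vb S=\Lim(\top\circ\vb S)\) says that \(\Gamma\) has a model. Over ZF, this compactness principle is equivalent to the ultrafilter lemma \cite[Ch.~2]{Jech}.
\end{remark}

\subsection{Uniqueness and faithfulness}

The proof of the theorem is now complete. The gluing lemma also identifies the finite observations which occur along an infinite trajectory: they are those that survive in every larger context. The next two statements are proved in Appendix~\ref{app:compactness}.

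\begin{proposition}[Uniqueness]\label{prop:unique}
For a monotone net \(\vb S\) in \(\rel(\Haus)\), the relation \(R=\Lim\vb S\) is the only closed relation satisfying
\begin{equation}\label{eq:projection}
R|_j=\bigcap_{k\supseteq j}S_k|_j\qquad\text{for all } j.
\end{equation}
\end{proposition}

For finite sets the intersection is attained, which recovers \cite[Cor.~5.6]{CdF}.

\begin{corollary}[Faithfulness]\label{cor:faithful}
The restriction of \(\Lim\) to \(\Obs_{\I,\JJ}(\rel(\FSet))\) reflects the order, and is therefore faithful.
\end{corollary}

\section{Linear systems}\label{sec:linear}

The gluing lemma uses limits only through properties (a) and (b). In this section we exploit this in a setting without compact spaces.

For a field \(\K\), let \(\AR_\K\) be the discard bicategory of \(\K\)-vector spaces and \textbf{affine relations}, that is, possibly empty affine subspaces of \(V\times W\). Its composition, order, monoidal product and discards are given as in Example~\ref{ex:closed}. Let \(\AR_\K^{\fd}\) be the full subcategory of finite-dimensional spaces.

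\begin{theorem}\label{thm:linear}
For every field \(\K\) and every cofinal \(\JJ\), formula \eqref{eq:lim} defines a faithful poset-enriched discard functor
\[
\Lim\colon\Obs_{\I,\JJ}(\AR_\K^{\fd})\to\AR_\K.
\]
\end{theorem}

The proof, in Appendix~\ref{app:linear}, replaces the ultrafilter by a linear functional on \(\K^\JJ\) and leaves the argument otherwise unchanged. It applies in particular to real and complex signals in discrete time.

\section{Conclusion}

Restricting a trajectory to all finite contexts has a left inverse which respects every monotone net of closed relations (Lemma~\ref{lem:gluing}). This one fact gives the compactness theorem (Theorem~\ref{thm:compactness}) and the uniqueness of the extension (Proposition~\ref{prop:unique}). Its linear analogue gives the affine theorem over any field (Theorem~\ref{thm:linear}).

Comfort and de Felice also ask for versions of their theorem for partial probabilistic and post-selected quantum processes. Our argument does not settle these, since it relies on composites being witnessed by points. It would be interesting to know what should replace a local family in those settings.

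\appendix

\section{Proofs of Section~\ref{sec:obs}}\label{app:obs}

\begin{proof}[Proof of Proposition~\ref{prop:obs}]
Refinement is reflexive, and it is transitive along \(j\subseteq k\subseteq l\) because the maps \(p\) compose. It is also compatible with both operations. Suppose \(u\lhd v\) and \(u'\lhd v'\) for the same pair of contexts. Then \(u\otimes u'\lhd v\otimes v'\), since \(p\) on a product family is \(p\otimes p\). When the morphisms are composable,
\[
p\circ u'\circ u\ \subseteq\ v'\circ p\circ u\ \subseteq\ v'\circ v\circ p,
\]
so \(u'\circ u\lhd v'\circ v\). Identities, coherence isomorphisms and discards commute with \(p\). Monotone nets therefore form a symmetric monoidal category with discards, all equations holding contextwise.

Approximation is reflexive and transitive because refinement is. If \(f_k\lhd g_j\), then \(f_l\lhd f_k\lhd g_j\) for every \(l\supseteq k\). By directedness, any two approximations can thus be witnessed at \(j\) by the same \(l\), and it follows that \(\circ\) and \(\otimes\) are monotone. The inequality \(\top\circ\vb f\subseteq\top\) is witnessed at \(j\) by \(j\) itself. Mutual approximation is consequently a congruence, and the quotient is a poset-enriched discard bicategory.
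\end{proof}

\section{Proofs of Section~\ref{sec:compactness}}\label{app:compactness}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
We compute the restrictions of \(\Lim\vb S\), and then show that they determine it.

\medskip\noindent\textbf{i. Restrictions.}
The inclusion \((\Lim\vb S)|_j\subseteq S_k|_j\) for \(k\supseteq j\) follows from \eqref{eq:lim}. Conversely, let \((u,v)\) lie in the intersection in \eqref{eq:projection}. For each context \(l\), choose \(k\supseteq j\cup l\) and a pair in \(S_k\) which restricts to \((u,v)\). Let \((a_l,b_l)\in S_l\) be the restriction of that pair to \(l\). Lemma~\ref{lem:gluing} gives \((\overline a,\overline b)\in\Lim\vb S\). For \(l\supseteq j\) we have \((a_l|_j,b_l|_j)=(u,v)\), so \((\overline a|_j,\overline b|_j)=(u,v)\) by \eqref{eq:restrict}.

\medskip\noindent\textbf{ii. Uniqueness.}
Let \(R\subseteq X^\I\times Y^\I\) be closed. A pair \((x,y)\notin R\) has a basic open neighbourhood disjoint from \(R\). This neighbourhood involves finitely many indices, all lying in some context \(j\), so \((x|_j,y|_j)\notin R|_j\). Hence \(R\) consists exactly of the pairs whose restriction to each \(j\) lies in \(R|_j\), and is determined by the sets \(R|_j\).
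\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:faithful}]
Suppose \(\Lim\vb S\subseteq\Lim\vb T\) and fix \(j\). The sets \(S_k|_j\), for \(k\supseteq j\), form a downward-directed family of subsets of a finite set. One of smallest cardinality is therefore contained in all the others. For the corresponding \(k\), equation \eqref{eq:projection} gives
\[
S_k|_j=(\Lim\vb S)|_j\subseteq(\Lim\vb T)|_j\subseteq T_j.
\]
Thus \(\vb S\subseteq\vb T\).
\end{proof}

\section{Proofs of Section~\ref{sec:linear}}\label{app:linear}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We first construct a substitute for limits, and then apply the earlier arguments.

\medskip\noindent\textbf{i. Linear limits.}
The families in \(\K^\JJ\) which vanish on some tail form a subspace \(N\). Tails are nonempty, so the constant family \(\mathbf 1\) is not in \(N\). Choose a linear functional \(\lambda\colon\K^\JJ\to\K\) with \(\lambda(N)=0\) and \(\lambda(\mathbf 1)=1\). Families which agree on a tail have the same value under \(\lambda\), so \(\lambda\) also applies to families defined only on a tail.

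For vectors \(c_k\) in a finite-dimensional space \(V\), use \(V\cong V^{**}\) to define \(\lim_k c_k\in V\) by
\[
\varphi\bigl(\lim_k c_k\bigr)=\lambda\bigl((\varphi(c_k))_k\bigr)\qquad\text{for all }\varphi\in V^*.
\]
This operation commutes with linear maps, which gives (a). If \(\varphi(c_k)=\alpha\) on a tail, then \(\varphi(\lim_k c_k)=\alpha\). Every affine subspace is cut out by such equations, so (b) holds with ``affine subspace'' in place of ``closed set''. In particular, a constant family has its value as limit.

\medskip\noindent\textbf{ii. Functoriality and faithfulness.}
The relation \(\Lim\vb S\) is affine, being an intersection of preimages of affine subspaces under linear maps. The proofs of Lemma~\ref{lem:gluing}, Theorem~\ref{thm:compactness} and equation \eqref{eq:projection} now apply unchanged, since all their structural maps are linear. So does the proof of Corollary~\ref{cor:faithful}, with dimension in place of cardinality and \(\dim\varnothing=-1\).
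\end{proof}

\end{document}
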